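\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[round]{natbib}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}[1]{\mathbb{I}\{#1\}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\xhdr}[1]{\smallskip\noindent\textbf{#1}}

\title{Non-Exclusive Notifications for Ride-Hailing Beyond $1-1/e$:\\ Approximation Algorithms and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ride-hailing platform can protect itself against rejections by offering one request to several drivers at once. In the \emph{Notification Set Selection Problem} of Ekbatani et al.\ (2026), the platform picks disjoint sets of drivers for its riders so as to maximize the expected total matching score. A ride goes to the first driver who accepts (\emph{FA}), to the best driver who accepts (\emph{BA}), or to the best of the first $k$ who accept (\emph{$k$-Accept}). Ekbatani et al.\ gave a $(1-1/e)$-approximation for all of these protocols. The only known improvement is for BA, where results on submodular welfare give a factor of $0.64443$.

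We give deterministic polynomial-time algorithms with approximation factor $3/4$ under BA, and $0.65$ under FA and every other $k$-Accept protocol. The BA algorithm rounds a compact linear program with the help of a three-coloring of the riders. The FA algorithm returns the best of three roundings of a configuration LP. We also rule out a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$: a factor of $0.97$ is NP-hard under every protocol, and so is any constant factor above $18/19$ under FA.
\end{abstract}

\section{Introduction}\label{sec:intro}

Drivers on a ride-hailing platform are free to turn down the trips they are offered. Under \emph{exclusive dispatch (ED)}, a request is shown to one driver, and a rejection leaves the rider waiting for a later decision cycle. Under \emph{non-exclusive dispatch (NED)}, the request is shown to several drivers. This makes an acceptance more likely. However, a driver can be shown only one request per cycle, so the platform has to divide its drivers among its riders.

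\citet{ekbatani} formalized this decision as the \emph{Notification Set Selection} problem. Each rider--driver pair has a score and an acceptance probability, and the objective, called \emph{welfare}, is the expected total score of the resulting matches. The welfare depends on what happens when several drivers accept the same ride:
\begin{itemize}
\item \emph{First Acceptance (FA):} the earliest acceptor gets the ride. The value of a notification set is then neither monotone nor submodular.
\item \emph{Best Acceptance (BA):} the acceptor with the highest score gets the ride. The value of a notification set is then monotone and submodular.
\end{itemize}
The $k$-Accept protocols lie between these two. The main multi-rider theorem of \citet{ekbatani} is a deterministic $(1-1/e)$-approximation for every $k$-Accept protocol. That factor equals the integrality gap of their linear program. Under BA it can be exceeded slightly by general algorithms for submodular welfare, but these do not apply to FA. On the hardness side, they showed that exact optimization is NP-hard, and they asked for the gap between the two sides to be narrowed. This leads to the following questions:
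\begin{quote}
\emph{Can the factor $1-1/e$ be beaten under every protocol, including FA? How much more can be gained under BA? Is there an approximation scheme?}
\end{quote}

\subsection{Our Contributions}

We improve the approximation factor for every protocol, with no assumption on the scores or the acceptance probabilities, and we answer the last question in the negative. Table~\ref{tab:results} summarizes the results. The upper and lower bounds do not meet, and the optimal factors remain open.

\begin{table}[htb]
\centering
\begin{tabular}{llll}
\toprule
Protocol & Best previous factor & New factor & NP-hard factor (new)\\
\midrule
FA & $1-1/e\approx0.632$ & $0.65$ & $18/19+\varepsilon$\\
$k$-Accept, $2\le k<\infty$ & $1-1/e\approx0.632$ & $0.65$ & $0.97$\\
BA & $0.64443$ (randomized) & $3/4$ & $0.97$\\
\bottomrule
\end{tabular}
\caption{Approximability of multi-rider welfare maximization. The factor $1-1/e$ is due to \citet{ekbatani}. The factor $0.64443$ combines their demand oracle with the rounding of \citet{wuliu}, and holds up to an arbitrarily small additive error.}
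\label{tab:results}
\end{table}

\xhdr{Hardness of approximation (Section~\ref{sec:hard}).}
We reduce from systems of linear equations modulo $2$. The bound $0.97$ holds even if scores depend only on the rider, in which case all protocols coincide. The stronger bound for FA uses the fact that a driver who always accepts takes half of the wins from a better driver who rarely does.

\xhdr{First accept: beating $1-1/e$ (Section~\ref{sec:FA}).}
The optimal FA welfare can be as low as a $1-1/e$ fraction of the optimal BA welfare, so any improvement needs a benchmark specific to FA. We compute, for each rider, a distribution over notification sets, and round these distributions in three ways. If a rider's sets differ in value, it pays to sample whole sets with a bias toward the valuable ones. If the sets contain several competing drivers, it pays to round drivers independently at an increased rate. In the remaining case one driver carries most of the value of each set, and exclusive dispatch does well. A single inequality combines the three cases.

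\xhdr{Best accept: a $3/4$-approximation (Section~\ref{sec:BA}).}
Independent rounding does worst when a rider needs just one reliable driver, because it often supplies none or several. We add to the ex-ante LP a fractional matching that gives each rider one preferred driver, together with cuts that force this matching to be used where it is needed. We then round so that a rider seldom receives two preferred drivers, while all of its drivers remain negatively correlated. The same LP gives the factor $0.65$ for every $k\ge2$.

\subsection{Further Related Work}

\xhdr{Notifications with stochastic acceptance.}
\citet{ekbatani} also give an approximation scheme for a single rider under FA, and an exact algorithm for BA when acceptance probabilities depend only on the rider. Their Section~1.2 describes earlier work that rounds the FA configuration LP with factor $(1-e^{-2})/2$, assuming that the LP can be solved. \citet{elhousni} obtain half of the optimal BA welfare even when the worst acceptor gets the ride. \citet{liu} study the BA objective through mixed-integer programming, and \citet{epstein} study related offer problems in hiring.

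\xhdr{Configuration LPs and submodular welfare.}
\citet{dobzinski} obtain $1-1/e$ by sampling one set per player and giving each item to the player with the largest additive share for it. One of our three FA roundings is this rule with a biased sampling distribution. For submodular valuations with demand queries, \citet{feige} first exceeded $1-1/e$, and \citet{wuliu} reached $0.64443$. Both combine several roundings of one fractional solution, a strategy that we follow for FA. Our hardness construction adapts the reductions of \citet{chakrabarty} for budgeted allocation and generalized assignment.

\xhdr{Dependent rounding.}
Our BA rounding has the same aim as rounding with strong negative correlation, introduced by \citet{bansal} for scheduling and developed by \citet{harris}, among others. We need a bound on the probability that a whole group of drivers fails, and we obtain it from the sparsity of LP vertices, as in \citet{lenstra}. Strengthening a stochastic matching LP by constraints on the success probability of a set of edges is also an established idea; see \citet{gamlath}.

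\subsection{Organization}
Section~\ref{sec:prelim} defines the model and states the hardness result. Section~\ref{sec:FA} treats FA, and Section~\ref{sec:BA} treats BA and the protocols with $k\ge2$. Both sections analyze randomized algorithms, which Section~\ref{sec:derand} makes deterministic. Section~\ref{sec:conclusion} lists open problems. Deferred proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{ekbatani}.

\paragraph{Riders, drivers, and notification sets.}
There is a set $\R$ of riders and a set $\D$ of $n$ drivers. Each pair $(r,d)$ has a rational score $w_{r,d}\in[0,1]$ and a rational acceptance probability $p_{r,d}\in[0,1]$. An \emph{allocation} is a family of disjoint sets $S_r\subseteq\D$, one per rider. Each $d\in S_r$ accepts independently with probability $p_{r,d}$, and the acceptors respond in uniformly random order.

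\paragraph{Welfare.}
Under the $k$-Accept protocol, rider $r$ is matched to the highest-scoring driver among its first $k$ acceptors, or among all of its acceptors if there are fewer than $k$. Let $F_r^k(S_r)$ be the expected score of this match, counting $0$ if nobody accepts. The welfare of an allocation is $\sum_rF_r^k(S_r)$, and its maximum is $\OPT_k$. FA is the case $k=1$ and BA is the case $k=\infty$.

We write $a^+=\max\{a,0\}$ and $y(P)=\sum_{d\in P}y_d$, and we drop the index $r$ when the rider is fixed.

\subsection{Best Accept and $k$-Accept Valuations}

For each rider $r$, fix an ordering of the drivers by nonincreasing score. Let $P_{r,i}$ consist of the first $i$ drivers; we call these sets the \emph{prefixes} of $r$. Let $\Delta_{r,i}\ge0$ be the $i$-th score minus the $(i+1)$-st, where the $(n+1)$-st score is $0$. For every vector $y$ and every set $S$,
\begin{equation}\label{eq:layer}
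\begin{aligned}
\sum_dw_{r,d}y_d&=\sum_i\Delta_{r,i}\,y(P_{r,i}),\\
F_r^k(S)&=\sum_i\Delta_{r,i}\Pr[\text{one of the first $k$ acceptors in $S$ lies in }P_{r,i}].
\end{aligned}
\end{equation}
Under BA the last probability equals $1-\prod_{d\in S\cap P_{r,i}}(1-p_{r,d})$.

\subsection{First Accept Valuations}

Giving each driver a uniform response time in $[0,1]$ yields the representation
\begin{equation}\label{eq:FA}
F_r^{\FA}(S)=\sum_{d\in S}w_{r,d}\,p_{r,d}\,\rho_r(S\setminus\{d\}),
\qquad
\rho_r(T):=\int_0^1\prod_{d\in T}(1-tp_{r,d})\,dt
\end{equation}
\citep[Lemma~3.3]{ekbatani}. The function $\rho_r$ is positive and nonincreasing in $T$. Let
\[
g(z):=\int_0^1e^{-tz}\,dt=\frac{1-e^{-z}}{z}.
\]
This function is convex and decreasing, and $\rho(T)\le g(p(T))$. Since $1/g(z)=\frac z2+\frac z2\coth\frac z2$, the standard bounds $1\le a\coth a\le1+a^2/3$ give
\begin{equation}\label{eq:g}
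1+\frac z2\ \le\ \frac1{g(z)}\ \le\ 1+\frac z2+\frac{z^2}{12}\qquad(z\ge0).
\end{equation}
We also use the following inequality.

\begin{lemma}[{\citealp[Lemma~4.2]{ekbatani}}]\label{lem:atten}
For all $z_1,\dots,z_\ell\in[0,1]$,
\[
\int_0^1\prod_{i=1}^\ell\bigl(1-tz_i(1-z_i/3)\bigr)\,dt\ \ge\ g(z_1+\dots+z_\ell).
\]
\end{lemma}

\subsection{Hardness of Approximation}\label{sec:hard}

The following theorem, proved in Appendix~\ref{app:hard}, shows that a constant factor is the best one can hope for.

\begin{theorem}[Hardness of approximation]\label{thm:hard}
For every $k\in\{1,2,\dots,\infty\}$, it is NP-hard to approximate $\OPT_k$ within a factor of $0.97$, even when $w_{r,d}$ depends only on $r$. For general scores and every $\varepsilon>0$, it is NP-hard to approximate $\OPT_{\FA}$ within a factor of $18/19+\varepsilon$.
\end{theorem}

\section{First Acceptance NED Notifications: Beating $1-1/e$}\label{sec:FA}

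In this section $F_r$ denotes the FA valuation. Our goal is the following result.

\begin{theorem}[Approximation under FA]\label{thm:FA}
There is a deterministic polynomial-time algorithm that returns an allocation with FA welfare at least $0.65\cdot\OPT_{\FA}$.
\end{theorem}

\subsection{A Configuration Relaxation}

A \emph{fractional allocation} consists of a probability distribution $\mu_r$ over subsets of $\D$ for each rider, such that
\[
\sum_{r}\Pr_{C\sim\mu_r}[d\in C]\le1\qquad\text{for every }d\in\D.
\]
These are the feasible solutions of the configuration LP. We write $V_r:=\E_{C\sim\mu_r}[F_r(C)]$.

\begin{proposition}[Computing a fractional allocation]\label{prop:config}
For every fixed $\varepsilon>0$, one can compute in deterministic polynomial time a fractional allocation with polynomial support and $\sum_rV_r\ge(1-\varepsilon)\OPT_{\FA}$.
\end{proposition}

The proof, in Appendix~\ref{app:config}, enumerates the few drivers of a set that have large acceptance probability and treats the others as a knapsack. The exponent of the running time is a large constant, which we have not tried to reduce.

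\subsection{Three Roundings}

Fix a fractional allocation and discard the riders with $V_r=0$. For $d\in C$, define the \emph{share}
\[
v_{r,d}(C):=w_{r,d}\,p_{r,d}\,\rho_r(C\setminus\{d\}),
\]
and put $v_{r,d}(C)=0$ for $d\notin C$. By \eqref{eq:FA}, the shares sum to $F_r(C)$. Define also
\[
z_{r,d}:=\E_{C\sim\mu_r}\Bigl[\Ind{d\in C}\,p_{r,d}\min\bigl\{1,\tfrac85\rho_r(C\setminus\{d\})\bigr\}\Bigr],
\qquad
\Lambda_r:=\sum_dz_{r,d}.
\]
The winning probabilities $p_{r,d}\rho_r(C\setminus\{d\})$ of the drivers in $C$ sum to at most $1$, so $\Lambda_r\le8/5$. Moreover $\sum_rz_{r,d}/p_{r,d}\le1$ for each driver, reading $0/0$ as $0$. The first rounding in Algorithm~\ref{alg:FA} is therefore well defined.

\begin{algorithm}[htb]
\caption{Best of three roundings for FA}\label{alg:FA}
Compute a fractional allocation by Proposition~\ref{prop:config} with $\varepsilon=1/4000$.\;
\emph{Independent rounding.} Independently assign each driver $d$ to at most one rider, choosing $r$ with probability $z_{r,d}(1-z_{r,d}/3)/p_{r,d}$.\;
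\emph{Biased set sampling.} Independently for each rider, draw $C_r=C$ with probability $\mu_r(C)\kappa_r(C)$, where $\kappa_r(C)=\frac12\bigl(1+F_r(C)/V_r\bigr)$. Give each driver $d\in\bigcup_rC_r$ to the rider with the largest share $v_{r,d}(C_r)$ among those with $d\in C_r$.\;
\emph{Exclusive dispatch.} Compute a maximum-weight matching for the weights $w_{r,d}p_{r,d}$.\;
\KwRet{the allocation with the largest FA welfare among the three.}
\end{algorithm}

Let $f(v):=ve^{-(1+v)/2}$. For nonempty $C$, let $d_r^*(C)$ be a driver of $C$ with the largest $p_{r,d}$.

\begin{lemma}[Values of the three roundings]\label{lem:three}
The expected welfares of the three roundings are at least $\sum_r\mathrm{IND}_r$, $\sum_r\mathrm{SET}_r$ and $\sum_r\mathrm{ED}_r$, respectively, where, with $C\sim\mu_r$,
\[
\mathrm{IND}_r=g(\Lambda_r)\sum_dw_{r,d}z_{r,d},\qquad
\mathrm{SET}_r=V_r\Bigl(1-\E f\bigl(F_r(C)/V_r\bigr)\Bigr),\qquad
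\mathrm{ED}_r=\E\bigl[w_{r,d_r^*(C)}\,p_{r,d_r^*(C)}\bigr].
\]
The empty set contributes $0$ to $\mathrm{ED}_r$.
\end{lemma}

\begin{proof}
\emph{Independent rounding.} Fix $(r,d)$ and write $z=z_{r,d}\in[0,1]$ and $\Lambda=\Lambda_r$. Driver $d$ is notified about $r$ and accepts with probability $z(1-z/3)$, independently of the other drivers. By \eqref{eq:FA} and Lemma~\ref{lem:atten}, it wins with probability at least $z(1-z/3)g(\Lambda-z)$. It remains to show that $(1-z/3)g(\Lambda-z)\ge g(\Lambda)$. By \eqref{eq:g},
\[
-(\ln g)'(t)=\frac{1+t-1/g(t)}{t}\ge\frac12-\frac t{12}.
\]
Integrating over $[\Lambda-z,\Lambda]$ and using $\Lambda\le8/5$, we get
\[
\ln\frac{g(\Lambda-z)}{g(\Lambda)}\ \ge\ \frac{11z}{30}+\frac{z^2}{24}\ \ge\ \frac z3+0.075z^2\ \ge\ -\ln\Bigl(1-\frac z3\Bigr).
\]
The last step holds because the power series of $-\ln(1-z/3)$ has nonnegative coefficients, and those of degree at least two sum to $\ln\frac32-\frac13<0.073$.

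\emph{Biased set sampling.} The sampling probabilities of a rider sum to $1$, since $\E_{\mu_r}[\kappa_r]=1$. Rider $r$ receives a set $S_r\subseteq C_r$, and $F_r(S_r)\ge\sum_{d\in S_r}v_{r,d}(C_r)$ because $\rho_r$ is nonincreasing. The welfare is therefore at least
\begin{equation}\label{eq:maxshare}
\sum_d\max_rv_{r,d}(C_r).
\end{equation}
Fix $d$ and $t\ge0$, and let $A$ be the set of pairs $(r,C)$ with $v_{r,d}(C)>t$. Then $\sum_A\mu_r(C)\le1$. By independence across riders and the concavity of $1-e^{-x}$,
\[
\Pr\Bigl[\max_rv_{r,d}(C_r)>t\Bigr]\ \ge\ 1-\exp\Bigl(-\sum_A\mu_r(C)\kappa_r(C)\Bigr)\ \ge\ \sum_A\mu_r(C)\bigl(1-e^{-\kappa_r(C)}\bigr).
\]
Integrating over $t$ and summing over $d$ shows that \eqref{eq:maxshare} has expectation at least
\[
\sum_r\E_{C\sim\mu_r}\bigl[F_r(C)(1-e^{-\kappa_r(C)})\bigr]=\sum_r\mathrm{SET}_r.
\]

\emph{Exclusive dispatch.} The probabilities $\Pr_{C\sim\mu_r}[d_r^*(C)=d]$ form a fractional matching of weight $\sum_r\mathrm{ED}_r$, and the bipartite matching polytope is integral.
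\end{proof}

\subsection{Combining the Roundings}

We bound a fixed weighted average of the three values, one rider at a time. Fix a rider and a nonempty set $C$. Write $d^*=d^*(C)$ and $\rho_d=\rho(C\setminus\{d\})$, and define
\[
\Lambda(C):=\sum_{d\in C}p_d\min\{1,\tfrac85\rho_d\},\qquad
\omega_d:=\min\Bigl\{\frac1{\rho_d},\frac85\Bigr\},\qquad
b_d:=0.249(\omega_d-1)+0.06\,\frac{\Ind{d=d^*}}{\rho_d}.
\]
Thus $\Lambda(C)\le\min\{p(C),8/5\}$ and $\omega_d\ge1$. Informally, $\Lambda(C)$ is the contention that $C$ adds to the independent rounding, and $b_d$ is the gain per unit of share that driver $d$ brings to the first and third roundings. The next lemma says that high contention always comes with a high gain.

\begin{lemma}[Gain versus contention]\label{lem:gain}
Let $b(\Lambda)=0.06\Lambda$ for $\Lambda\le1$ and $b(\Lambda)=0.06+0.149(\Lambda-1)$ for $\Lambda\ge1$. Then $b_d\ge b(\Lambda(C))$ for every $d\in C$.
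\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(C)$. If $\rho_d\le5/8$, then $b_d\ge0.249\cdot0.6=b(8/5)\ge b(\Lambda)$. So assume $\rho_d>5/8$, in which case $\omega_d=1/\rho_d$.

Suppose $d=d^*$. We have $p(C\setminus\{d\})\ge(\Lambda-1)^+$, so \eqref{eq:g} gives $1/\rho_d\ge1+(\Lambda-1)^+/2$. Hence $b_d\ge0.06+0.1545(\Lambda-1)^+\ge b(\Lambda)$.

Suppose $d\ne d^*$. Put $a=p_{d^*}$ and $z=p(C\setminus\{d,d^*\})$, so that $2a+z\ge p(C)\ge\Lambda$. With $\ell=\min\{2a+z,3/2\}$, we claim that
\begin{equation}\label{eq:second}
\rho_d\ \le\ \int_0^1(1-ta)e^{-tz}\,dt\ \le\ 1-\frac\ell4.
\end{equation}
The first inequality follows from the definition of $\rho$. For the second, lowering $a$ and $z$ increases the integral, so we may assume $2a+z=\ell$. Now vary $z$ with $a=(\ell-z)/2\le3/4$. The derivative of the integral is $\int_0^1t(ta-\frac12)e^{-tz}dt$. The factor $t(ta-\frac12)$ is nonpositive up to $t_0=\min\{1,1/(2a)\}$ and nonnegative after it. The derivative is therefore at most $e^{-t_0z}(a/3-1/4)\le0$. So the integral is largest at $z=0$, which proves \eqref{eq:second}.

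Since $\rho_d>5/8$, inequality \eqref{eq:second} forces $\ell<3/2$, and hence $\Lambda\le\ell$. It follows that
\[
\omega_d-1\ \ge\ \frac{\Lambda}{4-\Lambda}\ \ge\ \max\{\Lambda/4,\ 0.6\Lambda-0.35\}.
\]
The comparison with $0.6\Lambda-0.35$ is equivalent to $0.6\Lambda^2-1.75\Lambda+1.4\ge0$, and this quadratic has negative discriminant. Multiplying by $0.249$ gives $b_d\ge b(\Lambda)$.
\end{proof}

\begin{lemma}[A two-variable inequality]\label{lem:twovar}
For all $v\ge0$ and $\Lambda\in[0,8/5]$,
\[
0.88-\Lambda/8+b(\Lambda)\,v-0.44f(v)\ \ge\ 0.6502.
\]
\end{lemma}

\begin{proof}
The left side is piecewise linear in $\Lambda$, so it suffices to check $\Lambda\in\{0,1,8/5\}$. The function $f$ is concave on $[0,4]$ and has its global maximum at $2$. Hence its tangent at any $v_0\in[0,2]$ bounds it from above on $[0,\infty)$:
\[
f(v)\le e^{-(1+v_0)/2}\bigl(v_0^2/2+(1-v_0/2)v\bigr).
\]
Taking $v_0=2$, $1.19$ and $0.54$ gives, respectively,
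\[
0.44f(v)\le0.2,\qquad0.44f(v)\le0.1043+0.06v,\qquad0.44f(v)\le0.0298+0.1494v.
\]
At $\Lambda=0$, $1$ and $8/5$ the left side is thus at least $0.68$, $0.6507$ and $0.6502$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FA}]
We show that for every rider
\begin{equation}\label{eq:mix}
0.5\,\mathrm{IND}_r+0.44\,\mathrm{SET}_r+0.06\,\mathrm{ED}_r\ \ge\ 0.6502\,V_r.
\end{equation}
Both sides scale linearly with the scores of $r$, so assume $V_r=1$. All expectations below are over $C\sim\mu_r$. Put $W=\sum_dw_dz_d$. Then
\[
W=\E\sum_{d\in C}v_d(C)\,\omega_d\ge1,\qquad\Lambda_r=\E\Lambda(C),\qquad\mathrm{ED}_r=\E\bigl[v_{d^*}(C)/\rho_{d^*}\bigr].
\]
The tangent to $g$ at $1.1$ has intercept greater than $0.88$ and slope greater than $-1/4$, so $g(\Lambda)\ge0.88-\Lambda/4$ for $\Lambda\ge0$. Also $g(\Lambda_r)\ge g(8/5)>0.498$. Therefore
\[
\mathrm{IND}_r=g(\Lambda_r)+(W-1)g(\Lambda_r)\ \ge\ 0.88-\Lambda_r/4+0.498(W-1).
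\]
Since $W-1=\E\sum_{d\in C}v_d(C)(\omega_d-1)$, the left side of \eqref{eq:mix} is at least
\[
\E\Bigl[0.88-\frac{\Lambda(C)}8+\sum_{d\in C}b_d\,v_d(C)-0.44f(F(C))\Bigr].
\]
By Lemma~\ref{lem:gain}, the inner sum is at least $b(\Lambda(C))F(C)$. Lemma~\ref{lem:twovar} with $v=F(C)$ now gives \eqref{eq:mix}.

Sum \eqref{eq:mix} over the riders. By Lemma~\ref{lem:three} and Proposition~\ref{prop:config}, one of the three roundings has expected welfare at least $0.6502(1-1/4000)\OPT_{\FA}\ge0.65\,\OPT_{\FA}$. Section~\ref{sec:derand} removes the randomness.
\end{proof}

\section{Best Acceptance NED Notifications: A $3/4$-Approximation}\label{sec:BA}

Under BA we can work with a compact LP and obtain a much larger factor.

\begin{theorem}[Approximation under BA]\label{thm:BA}
There is a deterministic polynomial-time algorithm that returns an allocation with BA welfare at least $\frac34\OPT_{\BA}$.
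\end{theorem}

\subsection{A Strengthened Ex-Ante Relaxation}

As in the LP of \citet{ekbatani}, $x_{r,d}$ stands for the probability of notifying $d$ about $r$, and $y_{r,d}$ for the probability of matching them. We add a variable $u_{r,d}$, the probability that $d$ is the \emph{preferred} driver of $r$. Let $\lambda_{r,d}=-\ln(1-p_{r,d})$. The relaxation is
\begin{align}
\max_{x,y,u\ge0}\quad&\sum_{r,d}w_{r,d}\,y_{r,d}\tag{LP}\label{eq:LP}\\
\text{s.t.}\quad&y_{r,d}\le p_{r,d}x_{r,d},\qquad u_{r,d}\le x_{r,d}&&\forall r,d,\notag\\
&\textstyle\sum_rx_{r,d}\le1&&\forall d,\notag\\
&\textstyle\sum_dy_{r,d}\le1,\qquad\sum_du_{r,d}\le1&&\forall r,\notag
\end{align}
together with the following cut for every rider $r$, every prefix $P$ of $r$, and both pairs $(\theta,c)\in\{(\frac7{12},\frac95),(1,\frac{11}4)\}$:
\begin{equation}\label{eq:cut}
\sum_{d\in P}\min\bigl\{\lambda_{r,d}x_{r,d},\ p_{r,d}(x_{r,d}+\theta u_{r,d})\bigr\}\ \ge\ 1+\theta-c\Bigl(1-\sum_{d\in P}y_{r,d}\Bigr).
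\end{equation}
When $p_{r,d}=1$, the minimum is defined to be its second term. With one auxiliary variable per minimum, this is a linear program of polynomial size.

\begin{proposition}[LP upper bound]\label{prop:LP}
The value of \eqref{eq:LP} is at least $\OPT_{\BA}$. A rational feasible solution of value at least $\OPT_{\BA}/1.001$ can be computed in polynomial time.
\end{proposition}

\begin{proof}
Take an optimal allocation, and fix a rider with set $S$. Set all variables of drivers outside $S$ to zero. For $d\in S$, let $H_d\in[0,\infty]$ be the sum of $\lambda_{d'}$ over the drivers $d'\in S$ that precede $d$ in the rider's ordering, and put
\[
x_d=1,\qquad y_d=p_de^{-H_d},\qquad u_d=\min\{1,H_d+\lambda_d\}-\min\{1,H_d\}.
\]
The objective value is $\OPT_{\BA}$, and only \eqref{eq:cut} needs checking. Define
\[
\Gamma(H):=\int_0^H\min\{1,e^{\theta-h}\}\,dh.
\]
Since $\Gamma(\infty)=1+\theta$ and $e^\theta\le c$, we have $\Gamma(H)\ge1+\theta-ce^{-H}$. For a prefix $P$ and $H=\lambda(S\cap P)$, we have $e^{-H}=1-y(P)$. By telescoping, it suffices to show that each $d\in S$ satisfies
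\[
\gamma:=\Gamma(H_d+\lambda_d)-\Gamma(H_d)\ \le\ \min\{\lambda_d,\ p_d(1+\theta u_d)\}.
\]
Clearly $\gamma\le\lambda_d$. For the other bound there are three cases.
\begin{itemize}
\item If $H_d\ge\theta$, then $\gamma=e^{\theta-H_d}p_d\le p_d$.
\item If $H_d<\theta$ and $u_d=\lambda_d$, then $\lambda_d\le1$, and \eqref{eq:g} gives
$\gamma\le\lambda_d=p_d/g(\lambda_d)\le p_d(1+\frac7{12}\lambda_d)\le p_d(1+\theta u_d)$.
\item If $H_d<\theta$ and $u_d=1-H_d$, put $\tau=\theta-H_d$. Then $\tau\le\theta u_d$ because $\theta\le1$. We have $\gamma=\int_0^{\lambda_d}\min\{e^h,e^\tau\}e^{-h}dh$ and $p_d=\int_0^{\lambda_d}e^{-h}dh$. As $\min\{e^h,e^\tau\}$ is nondecreasing, $\gamma/p_d$ is at most its value at $\lambda_d=\infty$, which is $1+\tau$.
\end{itemize}

For the second statement, replace each finite $\lambda_{r,d}$ by a rational number in $[\lambda_{r,d},1.001\lambda_{r,d}]$. This only relaxes the program. Solve it, and divide $y$ by $1.001$. Restoring the true coefficients shrinks the left side of \eqref{eq:cut} by a factor of at most $1.001$. The right side is $c\,y(P)-(c-1-\theta)$ with $c-1-\theta\ge0$, so the scaled solution is feasible.
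\end{proof}

\subsection{Rounding with Three Colors}

Given a feasible solution, let $s_{r,d}=(x_{r,d}-u_{r,d})/(1-u_{r,d})$, with $s_{r,d}=0$ if $u_{r,d}=1$. Then
\begin{equation}\label{eq:x}
x_{r,d}=s_{r,d}+(1-s_{r,d})u_{r,d}.
\end{equation}
Ideally, rider $r$ would receive each driver $d$ independently with probability $s_{r,d}$, and in addition one preferred driver drawn from $u_r$. Define
\[
q_{r,d}:=\frac{p_{r,d}(1-s_{r,d})}{1-p_{r,d}s_{r,d}}\in[0,1],
\]
with $q_{r,d}=0$ if $p_{r,d}s_{r,d}=1$. In the ideal experiment, the probability that no driver of a set $P$ accepts is $(1-\sum_{d\in P}u_dq_d)\prod_{d\in P}(1-p_ds_d)$. We achieve this bound for all riders at once, except for a factor $0.81$ in front of the sum. The corresponding welfare is
\[
\Phi(u):=\sum_{r,i}\Delta_{r,i}\Bigl[1-\Bigl(1-0.81\sum_{d\in P_{r,i}}u_{r,d}q_{r,d}\Bigr)\prod_{d\in P_{r,i}}(1-p_{r,d}s_{r,d})\Bigr].
\]
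We keep $s$ fixed from now on. Then $\Phi$ is an affine function on the polytope
\[
\mathcal U:=\Bigl\{u\ge0:\ \sum_du_{r,d}\le1\ \ \forall r,\quad\sum_r\bigl(s_{r,d}+(1-s_{r,d})u_{r,d}\bigr)\le1\ \ \forall d\Bigr\},
\]
so we lose nothing by moving to a vertex.

\begin{lemma}[Owners and colors]\label{lem:color}
Let $u$ be a vertex of $\mathcal U$. After adding dummy riders with $s=u=0$, one can find in polynomial time an \emph{owner} $o(d)\in\R$ for each driver, and a coloring of the riders with three colors, with the following property. Each rider $r$ owns all drivers $d$ with $u_{r,d}>0$, except for at most one driver $a(r)$. If this driver exists, then $r$ and $o(a(r))$ have different colors.
\end{lemma}

\begin{proof}
At a vertex, the constraint columns of the pairs with $u_{r,d}>0$ are linearly independent. The column of $(r,d)$ vanishes outside the rows of $r$ and $d$. Hence any $\ell$ such pairs involve at least $\ell$ riders and drivers in total. By Hall's theorem, we can map these pairs injectively to riders and drivers, each pair going to one of its two members. If $(r,d)$ is mapped to $d$, let $o(d)=r$. If it is mapped to $r$, let $a(r)=d$. Give each remaining driver a dummy owner.

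By construction $o(a(r))\ne r$. Join $r$ to $o(a(r))$ whenever $a(r)$ exists. Every subgraph of the resulting graph has at most as many edges as nodes, and so has a node of degree at most two. Removing such nodes one at a time and coloring in the reverse order gives a proper three-coloring.
\end{proof}

\begin{algorithm}[htb]
\caption{Three-color rounding for BA}\label{alg:BA}
Compute the solution of Proposition~\ref{prop:LP}, and from it $s$.\;
Replace $u$ by a vertex of $\mathcal U$ that maximizes $\Phi$, and redefine $x$ by \eqref{eq:x}.\;
Find owners and colors by Lemma~\ref{lem:color}. Draw a color $j$ uniformly at random.\;
Each driver $d$ ranks $o(d)$ first, followed by the other riders in a fixed order. If $o(d)$ has color $j$, then $d$ reverses this ranking. Let $X_{r,d}$ be the sum of $x_{r',d}$ over the riders $r'$ that $d$ now ranks before $r$.\;
Each rider $r$ independently draws $D_r\in\D\cup\{\varnothing\}$ with $\Pr[D_r=d]=u_{r,d}$.\;
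Rider $r$ bids on $D_r$. It bids on any other driver $d$ according to an independent coin, whose bias is chosen so that the overall probability that $r$ bids on $d$ is $x_{r,d}/(1-X_{r,d})$.\;
Assign each driver to its highest-ranked bidder, if it has one.\;
\end{algorithm}

The coins in Algorithm~\ref{alg:BA} exist because $u_{r,d}\le x_{r,d}\le1-X_{r,d}$; we again read $0/0$ as $0$. Given $j$, a telescoping product shows that no rider ranked before $r$ bids on $d$ with probability $1-X_{r,d}$. Hence $r$ receives $d$ with probability $x_{r,d}$.

\begin{lemma}[Rounding guarantee]\label{lem:round}
Let $u$ be the vertex chosen by Algorithm~\ref{alg:BA}. For every rider $r$ and every $P\subseteq\D$,
\[
\E\prod_{d\in S_r\cap P}(1-p_{r,d})\ \le\ \Bigl(1-0.81\sum_{d\in P}u_{r,d}q_{r,d}\Bigr)\prod_{d\in P}(1-p_{r,d}s_{r,d}).
\]
In particular, the expected BA welfare is at least $\Phi(u)$.
\end{lemma}

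\begin{proof}
Fix $r$ and $P$. In the first two steps we also fix the color $j$.

\emph{Step 1: the other riders create only negative correlation.}
For a set $K$ of riders containing $r$, let $\pi_d^K$ be the probability that $d\in S_r$ given $(D_{r'})_{r'\in K}$. Given all preferred drivers, the assignments of different drivers depend on disjoint coins. Therefore
\[
\E\prod_{d\in S_r\cap P}(1-p_d)=\E\prod_{d\in P}(1-p_d\pi_d^{\R}).
\]
Let $r'\notin K$, and condition on the preferred drivers of $K$. A bid by $r'$ on $d$ can only lower the chance that $r$ receives $d$. Hence $1-p_d\pi_d^{K\cup\{r'\}}=\alpha_d+\alpha_d'\Ind{D_{r'}=d}$ for some constants $\alpha_d,\alpha_d'\ge0$. At most one of these indicators is nonzero. Expanding the product thus gives
\begin{equation}\label{eq:neg}
\E_{D_{r'}}\prod_{d\in P}\bigl(1-p_d\pi_d^{K\cup\{r'\}}\bigr)\ \le\ \prod_{d\in P}(\alpha_d+\alpha_d'u_{r',d})=\prod_{d\in P}\bigl(1-p_d\pi_d^K\bigr).
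\end{equation}
By repeated use of \eqref{eq:neg}, it suffices to bound $\E\prod_{d\in P}(1-p_d\pi_d^{\{r\}})$.

\emph{Step 2: the rider's own draw.}
Let $\xi_d=X_{r,d}/(1-x_{r,d})\in[0,1]$, with $\xi_d=0$ if $x_{r,d}=1$. We claim that
\[
\pi_d^{\{r\}}=s_d+(1-s_d)\bigl((1-\xi_d)\Ind{D_r=d}+\xi_du_d\bigr).
\]
Both sides equal $1-X_{r,d}$ when $D_r=d$, both are constant when $D_r\ne d$, and both have mean $x_{r,d}$. This proves the claim. Consequently,
\[
1-p_d\pi_d^{\{r\}}=(1-p_ds_d)\Bigl[(1-\xi_d)\bigl(1-q_d\Ind{D_r=d}\bigr)+\xi_d(1-u_dq_d)\Bigr].
\]
Let $Z$ contain each $d\in P$ independently with probability $\xi_d$. Multiplying out and averaging over $D_r$ gives
\[
\E\prod_{d\in P}\bigl(1-p_d\pi_d^{\{r\}}\bigr)=G_j\prod_{d\in P}(1-p_ds_d),
\qquad
G_j:=\E_Z\Bigl[\Bigl(1-\sum_{d\in P\setminus Z}u_dq_d\Bigr)\prod_{d\in Z}(1-u_dq_d)\Bigr].
\]

\emph{Step 3: averaging over the colors.}
Let $\beta=u_aq_a$ if $a=a(r)$ exists and lies in $P$, and let $\beta=0$ otherwise. Let $\nu=\sum_{d\in P}u_dq_d-\beta$, so that $\beta+\nu\le1$. If $j$ is the color of $r$, we use the bound
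\[
G_j\le\prod_{d\in P}(1-u_dq_d)\le(1-\beta)e^{-\nu}.
\]
For the other two colors, each driver owned by $r$ ranks $r$ first and has $\xi_d=0$. Then $G_j=1-\beta-\nu+\xi_a\beta\nu$, where the last term is absent if $a$ does not exist. Exactly one of these two colors is the color of $o(a)$, so $a$ uses opposite rankings under them. The two values of $X_{r,a}$ therefore sum to at most $1-x_{r,a}$, and the two values of $\xi_a$ sum to at most $1$. Hence
\[
\sum_jG_j\ \le\ 2(1-\beta-\nu)+\beta\nu+(1-\beta)e^{-\nu}.
\]
To conclude that $\frac13\sum_jG_j\le1-0.81(\beta+\nu)$, we need
\[
\beta\nu+(1-\beta)e^{-\nu}\ \le\ 1-0.43(\beta+\nu).
\]
Both sides are affine in $\beta\in[0,1-\nu]$. At $\beta=0$ the inequality follows from $e^{-\nu}\le1-(1-1/e)\nu$. At $\beta=1-\nu$ it says that $\psi(\nu):=\nu(1-\nu)+\nu e^{-\nu}\le0.57$. We have $\psi(0.6)<0.5693$, $|\psi'(0.6)|<0.02$, and $\psi''\le-2$ on $[0,1]$. Thus $\psi\le0.5693+0.02^2/4<0.57$.

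The statement about welfare follows from \eqref{eq:layer}.
\end{proof}

\subsection{Comparison with the LP}

It remains to compare $\Phi$ with the LP objective. The next lemma relates the terms of the rounding guarantee to the terms of the cuts.

\begin{lemma}[One driver]\label{lem:one}
Let $p,s,u\in[0,1]$ with $ps<1$, and let $\theta\ge0$. Put $x=s+(1-s)u$, $q=p(1-s)/(1-ps)$ and $\lambda=-\ln(1-p)$. Then
\[
-\ln(1-ps)+(1+\theta)uq\ \ge\ \min\{\lambda x,\ p(x+\theta u)\}.
\]
\end{lemma}

\begin{proof}
If $p=1$, then $q=1$ and the left side is at least $s+u+\theta u\ge x+\theta u$. Let $p<1$ and put $\alpha=s(1-p)/(1-ps)\in[0,1]$, so that $q=(1-\alpha)p$. The minimum is at most the weighted average $\alpha\lambda x+q(x+\theta u)$. It therefore suffices to prove
\[
-\ln(1-ps)+uq\ \ge\ x(\alpha\lambda+q).
\]
Both sides are affine in $u$, so we check $u=0$ and $u=1$. Let
\[
h(z)=z+(1-z)\ln(1-z)=\sum_{i\ge2}\frac{z^i}{i(i-1)}.
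\]
After multiplication by $1-ps$, the two cases read $h(ps)\le s^2h(p)$ and $h(ps)\le sh(p)$. Both follow from the power series.
\end{proof}

\begin{proofof}
\end{proofof}
\begin{proof}[Proof of Theorem~\ref{thm:BA}]
Let $(x,y,u)$ be the solution of Proposition~\ref{prop:LP}, before $u$ is replaced by a vertex. We show that
\begin{equation}\label{eq:Phi}
\Phi(u)\ge0.751\sum_{r,d}w_{r,d}y_{r,d}.
\end{equation}
The vertex does at least as well as $u$. Lemma~\ref{lem:round} then gives expected welfare at least $\frac{0.751}{1.001}\OPT_{\BA}\ge\frac34\OPT_{\BA}$, and Section~\ref{sec:derand} removes the randomness.

By \eqref{eq:layer}, we may prove \eqref{eq:Phi} for one rider and one prefix $P$ at a time. If $p_ds_d=1$ for some $d\in P$, the bracket in $\Phi$ equals $1$ and there is nothing to prove. Otherwise put
\[
L=-\sum_{d\in P}\ln(1-p_ds_d),\qquad t=1-\sum_{d\in P}u_dq_d,\qquad m=1-y(P),
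\]
so that $t,m\in[0,1]$. We must show that
\begin{equation}\label{eq:goal}
(0.19+0.81t)\,e^{-L}\ \le\ 0.249+0.751m.
\end{equation}
If $m\ge t$, this follows from $0.19+0.81t\le0.249+0.751t$. So assume $m=zt$ with $z\in[0,1]$.

Lemma~\ref{lem:one} and the cuts \eqref{eq:cut} give $L\ge(1+\theta)t-cm$ for both pairs $(\theta,c)$. The same holds for $(\theta,c)=(0,1)$, because $\min\{\lambda_dx_d,p_dx_d\}=p_dx_d\ge y_d$. Therefore $L\ge t\varphi(z)$, where
\[
\varphi(z)=\max\Bigl\{1-z,\ \ \frac{19}{12}-\frac95z,\ \ 2-\frac{11}4z\Bigr\}.
\]
Replace $L$ by $t\varphi(z)$ in \eqref{eq:goal}. On each linear piece of $\varphi$, the left side is convex in $z$ and the right side is affine. It suffices to check the endpoints $z=0,\frac{25}{57},\frac{35}{48},1$, where $\varphi$ equals $2,\frac{181}{228},\frac{13}{48},0$. The case $z=1$ was treated above.

For each other endpoint choose $a\le0.751z$ and $\sigma\le\varphi(z)$ as in the table below. Since $e^{\sigma t}\ge1+\sigma t+\sigma^2t^2/2$, it is enough that
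\[
Q(t):=(0.249+at)(1+\sigma t+\sigma^2t^2/2)-0.19-0.81t\ \ge\ 0.
\]
Expanding, using $t^3\ge t^2-t/4$, and rounding the coefficients down gives:
\begin{center}
\begin{tabular}{cccl}
\toprule
$z$&$a$&$\sigma$&lower bound on $Q(t)$ for $t\ge0$\\
\midrule
$0$&$0$&$2$&$0.059-0.312t+0.498t^2$\\
$25/57$&$0.329$&$0.79$&$0.059-0.310t+0.437t^2$\\
$35/48$&$0.547$&$0.27$&$0.059-0.201t+0.175t^2$\\
\bottomrule
\end{tabular}
\end{center}
All three quadratics have negative discriminant. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The $k$-Accept Protocols with $k\ge2$}

For $k\ge2$, the same LP beats $1-1/e$ by a simpler rounding, even against the BA optimum.

\begin{theorem}[Approximation under $k$-Accept]\label{thm:k}
There is a deterministic polynomial-time algorithm that returns an allocation whose $k$-Accept welfare is at least $0.65\cdot\OPT_{\BA}\ge0.65\cdot\OPT_k$, simultaneously for all $k\ge2$.
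\end{theorem}

\begin{proof}
Welfare is nondecreasing in $k$, so let $k=2$. Take the solution $(x,y,u)$ of Proposition~\ref{prop:LP} and return the better of two allocations.

For the first, scan each rider's drivers in order and keep the values $x_{r,d}$ until the \emph{load} $\sum_dp_{r,d}x_{r,d}$ reaches $1.3$. Reduce the value at which this happens so that the load is exactly $1.3$, and set all later values to zero. Then assign the drivers independently with the resulting probabilities. The second allocation is a maximum-weight matching for the weights $w_{r,d}p_{r,d}$. Its welfare is at least $\sum_{r,d}w_{r,d}p_{r,d}u_{r,d}$, because $u$ is a fractional matching.

Fix a rider and a prefix $P$. In terms of the LP solution, put $L=\sum_{d\in P}p_dx_d$, $B=\sum_{d\in P}p_du_d$ and $M=y(P)$. Let $A$ be the probability that, in the first allocation, one of the first two acceptors lies in $P$. By \eqref{eq:layer}, and since $0.651/1.001>0.65$, it suffices to show that
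\begin{equation}\label{eq:kgoal}
0.9A+0.1B\ge0.651M.
\end{equation}
If $L>1.3$, then only drivers of $P$ are notified, and $0.9A\ge0.9(1-e^{-1.3})>0.651$.

Let $L\le1.3$. Some driver of $P$ accepts with probability at least $1-e^{-L}$. The number $N$ of acceptors outside $P$ is independent of this event and has mean at most $z=1.3-L$. Given $N$, a fixed acceptor in $P$ is preceded by at least two of those outside $P$ with probability $(N-1)^+/(N+1)\le(N-1)^+/3$. Moreover,
\[
\E(N-1)^+=\E N-1+\Pr[N=0]\le\E N-1+e^{-\E N}\le z-1+e^{-z}.
\]
Hence
\[
0.9A\ \ge\ \eta(L):=0.3\,(1-e^{-L})(2.7+L-e^{L-1.3}).
\]
The function $\eta$ is concave, as $\eta''(L)=-0.3\bigl(e^{L-1.3}+(0.7+L)e^{-L}\bigr)$.

The cut \eqref{eq:cut} with $\theta=1$ gives $B\ge(2.75M-0.75-L)^+$. Thus \eqref{eq:kgoal} follows from
\[
\eta(L)\ \ge\ 0.651M-0.1(2.75M-0.75-L)^+.
\]
The right side increases with $M$, so we may replace $M$ by its upper bound $\min\{L,1\}$. The right side is then piecewise linear in $L$, with values $0$, $0.279$, $0.551$, $0.581$ at its breakpoints $L=0,\frac37,1,1.3$. At these points $\eta$ is at least $0$, $0.283$, $0.561$, $0.654$. Concavity gives \eqref{eq:kgoal}, and Section~\ref{sec:derand} removes the randomness.
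\end{proof}

\section{Derandomization}\label{sec:derand}

We now complete the proofs of Theorems~\ref{thm:FA}, \ref{thm:BA} and~\ref{thm:k} by the method of conditional expectations. Three kinds of random choice occur.

\paragraph{Independent assignments.}
Suppose that the drivers are assigned independently with known probabilities. For each rider and prefix, the numbers of acceptors inside and outside the prefix are independent sums of independent Bernoulli variables. Their distributions can be computed by dynamic programming, and they determine the probability in \eqref{eq:layer}. So the expected welfare under any protocol can be computed exactly. As in \citet{ekbatani}, we can then fix the drivers one at a time without decreasing it.

\paragraph{Biased set sampling.}
Each term of \eqref{eq:maxshare} is a maximum of independent random variables with polynomial support. Its expectation can be computed exactly, also after some of the sets $C_r$ have been fixed. We fix the sets one at a time without decreasing the expectation of \eqref{eq:maxshare}.

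\paragraph{Three-color rounding.}
We try all three colors. For a fixed color, write $\pi_{r,d}^K$ for the conditional probabilities in the proof of Lemma~\ref{lem:round}. For a set $K$ of riders whose preferred drivers have been fixed, define
\[
U_K:=\sum_{r,i}\Delta_{r,i}\,\E\Bigl[1-\prod_{d\in P_{r,i}}\bigl(1-p_{r,d}\,\pi_{r,d}^{K\cup\{r\}}\bigr)\ \Big|\ (D_{r'})_{r'\in K}\Bigr].
\]
Each expectation is over $D_r$ at most, so $U_K$ can be computed in polynomial time. Steps~2 and~3 of that proof show that $U_\varnothing\ge\Phi(u)$ for some color. When a rider $r'$ joins $K$, its own terms keep their expectation, and by \eqref{eq:neg} the expectation of the other terms does not decrease. So we can choose $D_{r'}$ with $U_{K\cup\{r'\}}\ge U_K$. At the end, $U_{\R}$ is the expected welfare of an independent assignment, which we derandomize as above.

\section{Conclusion \& Open Problems}\label{sec:conclusion}

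The factor $1-1/e$ is not the limit of notification set selection under any $k$-Accept protocol, and no protocol admits a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Assuming $\mathrm{P}\ne\mathrm{NP}$, the best polynomial-time factor lies between $0.65$ and $18/19$ under FA, and between $3/4$ and $0.97$ under BA.

\xhdr{Future directions \& open problems.}
The main question, which we have not resolved, is to determine these two thresholds. A first step would be to decide whether $3/4$ is attainable under FA. It would also be useful to beat $1-1/e$ under FA with a compact LP, since the enumeration in Proposition~\ref{prop:config} is far too slow for a dispatch cycle. Finally, our guarantee for finite $k\ge2$ does not improve with $k$, although the protocols approach BA.

\appendix
\section{Missing Proofs \& Technical Details}\label{app}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

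Consider a system of $N$ linear equations modulo $2$, each in three distinct variables. \citet{hastad} proved that for every $\varepsilon>0$ it is NP-hard to distinguish two cases. In a YES instance, some assignment satisfies at least $(1-\varepsilon)N$ equations. In a NO instance, no assignment satisfies more than $(\frac12+\varepsilon)N$. Let $N_v\ge1$ be the number of equations containing the variable $v$, so that $\sum_vN_v=3N$.

\paragraph{Reduction.}
For each variable $v$, create riders $(v,0)$ and $(v,1)$, and an \emph{anchor} driver who accepts either of them with probability $1$. For each equation, create four \emph{clauses}, one for each assignment $\alpha$ of its three variables that violates it. The \emph{neighbors} of this clause are the three riders $(v,1-\alpha(v))$. Clauses will be represented by drivers. Any acceptance probability that we do not specify is $0$.

Given an assignment $\sigma$, call the riders $(v,\sigma(v))$ \emph{open} and the others \emph{closed}. If $\sigma$ violates an equation, then exactly one of its clauses has no open neighbor. If $\sigma$ satisfies it, then the violating assignments differ from $\sigma$ in one or three variables. In that case one clause has three open neighbors, and each of these three riders is the only open neighbor of one further clause.

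\paragraph{All protocols.}
Fix a large integer $T$. Represent each clause by $3T$ drivers, who accept a neighbor $(v,b)$ with probability $p_v=1/(5TN_v)$. All scores of the riders $(v,0)$ and $(v,1)$ equal $w_v=N_v/(3N)$, so $\sum_vw_v=1$. Under every protocol, a rider's value is $w_v$ times the probability that some notified driver accepts.

In a YES instance, take a good assignment and give each anchor to its closed rider. Divide the drivers of each satisfied equation so that each of its three open riders gets $4T$ of them. Let $\phi_v$ be the fraction of the equations containing $v$ that are satisfied. Then $\sum_vw_v\phi_v\ge1-\varepsilon$, and the welfare is at least
\[
1+\sum_vw_v\bigl(1-e^{-0.8\phi_v}\bigr)\ \ge\ 1+(1-\varepsilon)(1-e^{-0.8}).
\]

In a NO instance, take an optimal allocation. The valuations are monotone, so we may assume that each anchor is given to one of its two riders. Declaring these riders closed defines an assignment. The closed riders contribute $1$ in total. Let $n_v$ be the number of neighboring clause drivers given to the open rider of $v$. At least $(\frac12-\varepsilon)N$ clauses have no open neighbor, so
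\[
\sum_vw_vn_vp_v=\frac{\sum_vn_v}{15TN}\le\frac{3T(\frac72+\varepsilon)N}{15TN}=0.7+\frac\varepsilon5.
\]
By Jensen's inequality and $-\ln(1-p_v)\le p_v/(1-1/T)$, the welfare is at most
\[
2-\exp\Bigl(-\frac{0.7+\varepsilon/5}{1-1/T}\Bigr).
\]
As $\varepsilon\to0$ and $T\to\infty$, the ratio of the two bounds tends to $(2-e^{-0.7})/(2-e^{-0.8})<0.9696$. Suitable constants $\varepsilon$ and $T$ prove the first claim.

\paragraph{First accept.}
Let $p=\varepsilon/(4N)$. Represent each clause by one driver with score $1$, who accepts each neighbor with probability $p$. The anchor of $v$ has score $pN_v/4$.

In a YES instance, give the anchors to the closed riders, and give each clause driver to an open neighbor if it has one. At least $(4-\varepsilon)N$ clause drivers are placed, and each wins with probability at least $p(1-4Np)=p(1-\varepsilon)$. The welfare is at least $\bigl((4-\varepsilon)(1-\varepsilon)+\frac34\bigr)pN$.

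In a NO instance, take any allocation. Each anchor that is given to one of its two riders determines the value of its variable, as before. Give the other variables independent uniform values. An anchor contributes at most $pN_v/4$, which we charge in equal parts to its $N_v$ equations. A clause driver contributes at most $p$. If all its neighbors hold anchors, it contributes at most $p/2$. So the total charged to an equation is at most
\begin{itemize}
\item $19p/4$ if its three variables are determined and it is satisfied;
\item $17p/4$ if its three variables are determined and it is violated;
\item $18p/4$ otherwise, in which case it is satisfied with probability $1/2$.
\end{itemize}
In each case the bound equals $17p/4$ plus $p/2$ times the probability that the equation is satisfied. Hence the welfare is at most $(\frac{18}4+\frac\varepsilon2)pN$. The ratio of the two bounds tends to $18/19$ as $\varepsilon\to0$.\qed

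\subsection{Proof of Proposition~\ref{prop:config}}\label{app:config}

We may assume that $\varepsilon\in(0,1)$ is rational. Let $\delta=\varepsilon/6$, $\Lambda_0=1+1/\delta$ and $K=\lceil\Lambda_0/\delta^2\rceil$. For a fixed rider, call a driver \emph{large} if $p_d>\delta$ and \emph{small} otherwise. The \emph{small load} of a set is the sum of $p_d$ over its small drivers.

\paragraph{Step 1: few large drivers suffice.}
We show that every set $S$ has a subset with at most $K$ large drivers and FA value at least $(1-\delta)^2F(S)$. If $p(S)\le\Lambda_0$, then $S$ itself works. Otherwise, let $T$ contain each driver of $S$ independently with probability $\gamma=\Lambda_0/p(S)$.

Fix $d\in S$ and let $Q(t)=\prod_{d'\in S\setminus\{d\}}(1-tp_{d'})$. Then $Q(\gamma)\le e^{-(\Lambda_0-1)}\le\delta$, and $Q(t+\gamma)\le Q(t)Q(\gamma)$ for $0\le t\le1-\gamma$. Hence $\int_\gamma^1Q\le\delta\int_0^1Q$, and
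\[
\E\bigl[\Ind{d\in T}\,\rho(T\setminus\{d\})\bigr]=\gamma\int_0^1Q(\gamma t)\,dt=\int_0^\gamma Q(t)\,dt\ \ge\ (1-\delta)\rho(S\setminus\{d\}).
\]
The expected number of large drivers in $T$ is at most $\Lambda_0/\delta$. By Markov's inequality, $T\setminus\{d\}$ has fewer than $K$ large drivers with probability at least $1-\delta$. The indicator of this event and $\rho(T\setminus\{d\})$ are both nonincreasing functions of the independent choices that form $T\setminus\{d\}$. By Harris's inequality they are nonnegatively correlated. So if we replace $T$ by the empty set whenever it has more than $K$ large drivers, the expectation above falls by a factor of at most $1-\delta$. By \eqref{eq:FA}, the resulting random set has expected value at least $(1-\delta)^2F(S)$.

\paragraph{Step 2: types.}
A \emph{type} is a pair $\tau=(B,j)$, where $B$ is a set of at most $K$ large drivers and $j\in\{0,\dots,n\}$. Define
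\[
Q_{\tau,d}(t)=(1-t\delta)^j\prod_{d'\in B\setminus\{d\}}(1-tp_{d'}),\qquad\rho_{\tau,d}=\int_0^1Q_{\tau,d}(t)\,dt.
\]
The numbers $\rho_{\tau,d}$ are rational and computable in polynomial time. They have two properties.
\begin{enumerate}
\item[(a)] If the large drivers of $S$ lie in $B$ and its small load is at most $(j+1)\delta$, then $\rho(S\setminus\{d\})\ge(1-\delta)\rho_{\tau,d}$.
\item[(b)] If the large drivers of $S$ are exactly $B$ and its small load lies in $((j-1)\delta,j\delta]$, then $\rho_{\tau,d}\ge(1-\delta)^3\rho(S\setminus\{d\})$.
\end{enumerate}
Property (a) follows from $1-tp\ge(1-t\delta)^{p/\delta}$ for $p\le\delta$. For (b), let $t'=(1-\delta)t$. Since $e^{-t\delta}\le1-t'\delta$, each small driver satisfies $1-tp\le(1-t'\delta)^{p/\delta}$. The small load of $S\setminus\{d\}$ is at least $(j-2)\delta$, so
\[
\prod_{d'\in S\setminus\{d\}}(1-tp_{d'})\le(1-\delta)^{-2}Q_{\tau,d}(t').
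\]
Integrating over $t\in[0,1]$ gives (b).

\paragraph{Step 3: a linear program over types.}
For each rider $r$ and each of its types $\tau=(B,j)$, introduce nonnegative variables $a_{r,\tau}$ and $(x_{r,\tau,d})_{d\in\D}$, with $x_{r,\tau,d}=0$ for large drivers outside $B$. Solve
\begin{align*}
\max\quad&\sum_{r,\tau,d}w_{r,d}\,p_{r,d}\,\rho_{r,\tau,d}\,x_{r,\tau,d}\\
\text{s.t.}\quad&\sum_\tau a_{r,\tau}=1\quad\forall r,\qquad\sum_{r,\tau}x_{r,\tau,d}\le1\quad\forall d,\qquad x_{r,\tau,d}\le a_{r,\tau}\quad\forall r,\tau,d,\\
&\sum_{d\text{ small for }r}p_{r,d}\,x_{r,\tau,d}\le j\delta\,a_{r,\tau}\quad\forall r,\ \tau=(B,j).
\end{align*}
This program has polynomial size. Applying Step~1 and property (b) to an optimal allocation shows that its value is at least $(1-\delta)^5\OPT_{\FA}$.

Whenever $a_{r,\tau}>0$, the vector $x_{r,\tau}/a_{r,\tau}$ lies in a unit cube cut by one knapsack inequality on the small drivers. Write it, in polynomial time, as a convex combination of at most $n+1$ vertices of this polytope. Each vertex has at most one fractional coordinate, which belongs to a small driver. It is therefore a convex combination of the indicator vectors of two sets that satisfy the hypothesis of (a). Mixing these sets over $\tau$ with the weights $a_{r,\tau}$ defines $\mu_r$. The result is a fractional allocation with polynomial support, and by (a),
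\[
\sum_rV_r\ge(1-\delta)^6\OPT_{\FA}\ge(1-\varepsilon)\OPT_{\FA}.
\]
This completes the proof.\qed

\end{document}
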